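\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\tD}{\tilde{\mathcal D}^{\gamma}}
\newcommand{\tDm}{\tilde{\mathcal D}^{(m)}_{X/S}}
\newcommand{\tH}{\tilde{\mathcal H}}
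\newcommand{\K}{\check{\mathcal K}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\id}{id}

\title{On the logarithmic Cartier transform of higher level modulo $p^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be log smooth over a fine log scheme $S$ killed by $p^{n}$, and suppose that modulo $p$ the log scheme $Y$ is the $(m+1)$-st Frobenius twist of $X$. From a flat lifting of $Y$ modulo $p^{n+1}$ we construct an equivalence between indexed $\cD^{(m)}_{X/S}$-modules and indexed modules with $p$-connection on $Y$, both with divided powers. Neither integrality nor a lifting of Frobenius is assumed, and without a lifting of $Y$ the equivalence holds after a twist by a gerbe. For odd $p$ the triviality of this gerbe is also necessary for a Cartier transform to exist; for $p=2$ it is not. The equivalence for $n=1$ and integral $X\to S$ is a theorem of Ohkawa.
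\end{abstract}

\section{Introduction}
Ogus and Vologodsky \cite{OV} found a counterpart in characteristic $p$ of Simpson's correspondence between flat bundles and Higgs bundles. Their equivalence, the global Cartier transform, uses a lifting of the variety modulo $p^{2}$ but no lifting of Frobenius. Schepler \cite{S} carried it over to log schemes, Gros, Le Stum and Quir\'os \cite{GLQ} studied it for Berthelot's differential operators of level $m$, and Ohkawa \cite{O} combined the two generalizations. In this article we extend Ohkawa's theorem to characteristic $p^{n}$ and determine to what extent its hypotheses are needed.

We first state that theorem (\cite[Theorem 5.19]{O}). Let $X\to S$ be an integral log smooth morphism of fine log schemes of characteristic $p$, and let $X\to X'$ be its $(m+1)$-st relative Frobenius. Lorenzon \cite{L} and Montagnon \cite{M} attach to it indexed algebras $\cB^{(m+1)}_{X/S}\subset\cA^{gp}_{X}$, and $\tDm=\cA_{X}^{gp}\otimes\cD^{(m)}_{X/S}$ is an Azumaya algebra over $\cB^{(m+1)}_{X/S}\otimes S^{\cdot}\cT_{X'/S}$. Ohkawa shows that a flat lifting of $X'\to S$ modulo $p^{2}$ splits it over $\cB^{(m+1)}_{X/S}\otimes\hat\Gamma\cT_{X'/S}$, where $\hat\Gamma$ is the completed divided power algebra. Consequently the two algebras
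\begin{equation}\label{modp}
\tDm\otimes_{S^{\cdot}\cT_{X'/S}}\hat\Gamma\cT_{X'/S}
\qquad\text{and}\qquad
\cB^{(m+1)}_{X/S}\otimes_{\cO_{X'}}\hat\Gamma\cT_{X'/S}
\end{equation}
have equivalent categories of indexed modules.

The closest later results are of level $0$, and they fall into two groups. In characteristic $p$, Oyama \cite{Oy} constructed the transform by means of topoi, and Fersi \cite{F1,F2} adapted this construction to log schemes, obtaining an indexed equivalence for morphisms of Cartier type. Terentiuk \cite{T} used the de Rham stack to treat representable quasi-syntomic morphisms of stacks, and identified the relevant gerbe of splittings with the gerbe of liftings to $W_{2}(S)$. Modulo $p^{n}$ there is no Azumaya property, and Higgs fields must be replaced by $p$-connections. Shiho \cite{Sh} constructed a transform from a lifting of Frobenius. Xu \cite{X} glued these local transforms on a smooth formal scheme over the Witt vectors of a perfect field, without log structure. For log schemes, the only equivalence modulo $p^{n}$ known to us is the local one of Fersi \cite{F3}, which assumes a $p$-adic lifting of Frobenius.

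We construct the global transform modulo $p^{n}$ for all levels and all log smooth morphisms, and we prove a converse. Let $S$ be any fine log scheme killed by $p^{n}$. Let $X$ and $Y$ be log smooth over $S$, with $Y$ identified modulo $p$ with the $(m+1)$-st Frobenius twist of $X$. We define an indexed algebra $\tD$ of differential operators of level $m$ on $X$, and an indexed algebra $\tH$ whose modules are $p$-connections with divided powers on $Y$. For $n=1$ these are the algebras (\ref{modp}). We also define a gerbe $\fC$ banded by the $p$-torsion of the log tangent sheaf, with class $o(X,Y)\in H^{2}(Y,\cT_{Y/S}[p])$. The results are as follows.
\begin{enumerate}
\item[(A)] The category of $\tD$-modules is always equivalent to that of $\fC$-twisted $\tH$-modules. If $o(X,Y)=0$, it is equivalent to that of $\tH$-modules (Theorem \ref{main}).
\item[(B)] Suppose that $S$ is the reduction of a log scheme $\tilde S$ over $\Z/p^{n+1}$, and that the local liftings of $Y$ to $\tilde S$ are flat over $\Z/p^{n+1}$. Then $\fC$ is the gerbe of liftings of $Y$ (Theorem \ref{lifting}). So a flat lifting of $Y$ modulo $p^{n+1}$ gives a Cartier transform modulo $p^{n}$.
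\item[(C)] Suppose that $p$ is odd or that $n=1$. If some Morita equivalence between $\tD$ and $\tH$ is linear over the base and, modulo $p$, matches the $p^{m+1}$-curvature with the Higgs field (Definition \ref{cartierbimodule}), then $o(X,Y)=0$ (Theorem \ref{necessity}). This is false for $p=2$ and every $n\geq4$ (Theorem \ref{two}).
\end{enumerate}
Thus, for odd $p$ and in the situation of (B), a Cartier transform modulo $p^{n}$ exists if and only if $Y$ lifts modulo $p^{n+1}$. We do not know whether (C) holds for $p=2$ and $n=2,3$. The local theorems of \cite{Sh,F3} need no divided powers, and \cite{T} allows singularities, so those results are not special cases of ours.

The groupoids from which $\tD$ and $\tH$ are built are versions, of level $m$ and over a base that need not be flat, of the dilatations used by Oyama, Xu and Fersi. Gluing along differences of Frobenius liftings goes back to Deligne and Illusie \cite{DI}; see also \cite{LSZ}.

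The paper is organized as follows. In the second section we define the indexed algebra $\cB$ modulo $p^{n}$, with no reference to a lifting of Frobenius. In the third section we define $\tD$ and $\tH$. In the fourth section we prove that they are locally Morita equivalent, which replaces the Azumaya property. The fifth section contains (A) and (B), and the last section contains (C).

\subsection{Conventions}
We fix a prime $p$ and integers $m\geq0$, $n\geq1$, and we put $q=p^{m+1}$. Log schemes are fine, sheaves are \'etale sheaves, and ``locally'' means \'etale locally. For a log scheme $Z$, the log structure $\alpha:\cM_{Z}\to\cO_{Z}$ is written multiplicatively, $\oM_{Z}=\cM_{Z}/\cO_{Z}^{*}$ is written additively, and $\bar c$ is the image in $\oM^{gp}_{Z}$ of $c\in\cM^{gp}_{Z}$. The reduction of $Z$ modulo $p$ is $Z_{0}$. The kernel of $p$ on a sheaf $E$ is $E[p]$. We use multi-indices $k\in\mathbb N^{r}$, with $|k|=\sum k_{i}$ and standard basis $\varepsilon_{i}$. The letter $j$ is reserved for multi-indices in $[0,q-1]^{r}$. Statements of \cite{O} are numbered as in the arXiv version of January 2014.

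\section{Frobenius pairs and indexed algebras}
\subsection{Indexed modules}
We refer to \cite[Section 2]{O} for indexed objects. Let $\cI$ be a sheaf of abelian groups and $\cJ$ a sheaf of $\cI$-sets. An $\cI$-indexed algebra $\mathcal E$ has a fiber $\mathcal E_{i}$ for every local section $i$ of $\cI$, and products $\mathcal E_{i}\times\mathcal E_{i'}\to\mathcal E_{i+i'}$. Every section has a degree, and only sections of the same degree are added. The same applies to $\cJ$-indexed modules. The members of a basis of a free module may have different degrees. We need Schepler's Morita equivalence \cite[Theorem 2.2]{S} for algebras that may not be commutative.

\begin{pro}\label{morita}
Let $\mathcal E$ be an $\cI$-indexed algebra, $M$ a locally free $\cI$-indexed right $\mathcal E$-module of finite positive rank, and $\mathcal F=\sEnd_{\mathcal E}(M)$. Then $M\otimes_{\mathcal E}-$ and $\sHom_{\mathcal F}(M,-)$ are quasi-inverse equivalences between $\cJ$-indexed left $\mathcal E$-modules and $\cJ$-indexed left $\mathcal F$-modules.
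\end{pro}
\begin{proof}
The functors are adjoint, so the question is local. A basis of $M$ gives matrix units $f_{ab}\in\mathcal F$, and the $f_{aa}$ have degree $0$. For an $\mathcal F$-module $E$, evaluation on the first basis vector identifies $\sHom_{\mathcal F}(M,E)$ with a shift of $f_{11}E$. Moreover $E=\bigoplus_{a}f_{aa}E$, and $f_{a1}:f_{11}E\to f_{aa}E$ is bijective. Hence the unit and the counit are bijective.
\end{proof}

\subsection{Frames and flat models}
From now on $S$ is a log scheme with $p^{n}\cO_{S}=0$. Coordinates on a log smooth $Z\to S$ are sections $c_{1},\dots,c_{r}$ of $\cM_{Z}^{gp}$ such that the $d\log c_{i}$ form a basis of $\Omega^{1}_{Z/S}$. By \cite[3.9]{K} and induction, they have the following property.
\begin{enumerate}
\item[$(*)$] Let $T_{1}\to T$ be an exact closed immersion over $S$ with nilpotent ideal. The extensions to $T$ of an $S$-morphism $f:T_{1}\to Z$ correspond bijectively to the liftings of $f^{*}c_{1},\dots,f^{*}c_{r}$ to $\cM^{gp}_{T}$.
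\end{enumerate}
Log smooth liftings along nilpotent thickenings of the base exist locally, and any two are locally isomorphic \cite[3.14]{K}.

For $X$ log smooth over $S$, let $F_{0}:X_{0}\to X_{0}'$ be the $(m+1)$-st exact relative Frobenius and $\pi:X'_{0}\to X_{0}$ the projection (\cite[4.10]{K}, \cite[Subsection 3.2]{O}).

\begin{defi}
A Frobenius pair over $S$ is a pair $(X,Y)$ of log smooth log schemes over $S$ with an $S_{0}$-isomorphism $Y_{0}\cong X'_{0}$. A frame $\Phi=(a,b)$ consists of coordinates $a_{i}$ on $X$ and sections $b_{i}$ of $\cM_{Y}^{gp}$ that reduce to $\pi^{*}a_{i}$ modulo $p$.
\end{defi}

For $n=1$ we have $Y=X'$, so a Frobenius pair is just a log smooth morphism. We fix a Frobenius pair. We identify the \'etale sites of $X$ and $Y$ through the universal homeomorphism $F_{0}$, and frames are considered on \'etale opens. The $b_{i}$ are coordinates on $Y$. By $(*)$, a frame determines a unique lifting $F=F_{\Phi}:X\to Y$ of $F_{0}$ with $F^{*}b_{i}=a_{i}^{q}$.

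Charts give frames as follows. Put $A_{P}=\Spec\Z[P]$ for a monoid $P$. By \cite[3.5, 3.6]{K}, there is locally a chart $N\subset P$ of $X\to S$ such that $P^{gp}/N^{gp}$ has no $p$-torsion and $X$ is \'etale over $S\times_{A_{N}}A_{P}$. Put $P'=P\cap(qP^{gp}+N^{gp})$. The group $P'^{gp}=qP^{gp}+N^{gp}$ is the push-out of $P^{gp}$ along $q:N^{gp}\to N^{gp}$. The map $A_{P}\to A_{P'}$ is finite and exact, and it is a universal homeomorphism modulo $p$. It follows that $X'_{0}$ is \'etale over $S_{0}\times_{A_{N}}A_{P'}$, that $X_{0}=X_{0}'\times_{A_{P'}}A_{P}$, and that $\pi$ has the chart $q:P\to P'$. By the local uniqueness of liftings, we may assume that $Y$ is \'etale over $S\times_{A_{N}}A_{P'}$ and that $X=Y\times_{A_{P'}}A_{P}$. Then
\begin{equation}\label{grading}
\cO_{X}=\bigoplus_{w\in P^{gp}/P'^{gp}}\cO_{X}^{w},\qquad
\cO_{X}^{w}=\cO_{Y}\otimes_{\Z[P']}\Z[P\cap(w+P'^{gp})],\qquad \cO_{X}^{0}=\cO_{Y}.
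\end{equation}
Choose $a_{i}\in P^{gp}$ forming a basis of $(P^{gp}/N^{gp})\otimes\Z_{(p)}$, and put $b_{i}=qa_{i}\in P'^{gp}$. We call the resulting frame \emph{toric}. Its lifting $F$ is the projection $X\to Y$, and the $a_{i}$ form a basis of $P^{gp}/P'^{gp}$ over $\Z/q$.

The next lemma will allow us to divide by $p$, although nothing is assumed to be flat.

\begin{lemm}\label{flatmodel}
Locally on $S$ and $X$, the pair $(X,Y)$ is the base change, along an exact closed immersion $S\to S^{+}$, of a Frobenius pair $(X^{+},Y^{+})$ such that $S^{+}$, $X^{+}$ and $Y^{+}$ are flat over $\Z/p^{n+1}$. Every frame extends locally to $(X^{+},Y^{+})$.
\end{lemm}
\begin{proof}
Take a chart as above with $S$ affine. Let $S^{+}$ be the spectrum of a polynomial ring over $(\Z/p^{n+1})[N]$ that surjects onto $\Gamma(S,\cO_{S})$, with the log structure given by $N$. Then $S^{+}\times_{A_{N}}A_{P'}$ and $S^{+}\times_{A_{N}}A_{P}$ are flat over $\Z/p^{n+1}$. \'Etale schemes extend locally across closed immersions. So we may extend $Y$ to $Y^{+}$, \'etale over $S^{+}\times_{A_{N}}A_{P'}$, and put $X^{+}=Y^{+}\times_{A_{P'}}A_{P}$.

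Given a frame $(a,b)$, extend $a_{i}$ to $a_{i}^{+}$ and choose $b_{i}^{+}$ reducing to $\pi^{*}a_{i}^{+}$. On $Y$, the section $b_{i}^{+}$ differs from $b_{i}$ by a section of $1+p\cO_{Y}$. This section extends locally to $1+p\cO_{Y^{+}}$, and we correct $b_{i}^{+}$ by it.
\end{proof}

We call $(X^{+},Y^{+})$ a \emph{flat model}. If two sections of a locally free module on a flat model agree after multiplication by $p$, then they agree modulo $p^{n}$, and hence after base change to $S$.

\subsection{The indexed algebras $\cA$ and $\cB$}
For a log scheme $Z$, Lorenzon's algebra $\cA_{Z}^{gp}$ is indexed by $\oM_{Z}^{gp}$. Its fiber at $\bar c$ is a free $\cO_{Z}$-module with basis $e_{c}$. One has $e_{c}e_{c'}=e_{cc'}$, and $e_{c}=c$ for $c\in\cO_{Z}^{*}$. For $c\in\cM_{Z}$, the section $u_{\bar c}=\alpha(c)e_{c}^{-1}$ has degree $-\bar c$ and depends only on $\bar c$. These sections make $\cA_{Z}^{gp}$ an algebra over $\Z[\oM_{Z}]$.

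\begin{defi}
We put $\cI=\oM_{X}^{gp}$, $\cA=\cA_{X}^{gp}$ and
\[
\cB=\cA_{Y}^{gp}\otimes_{\Z[\oM_{Y}]}\Z[\oM_{X}].
\]
Here $\oM_{Y}\to\oM_{X}$ is induced by $F_{0}$, and $\cB$ is $\cI$-indexed by giving the basis element $u_{\bar c}$ of $\Z[\oM_{X}]$ the degree $-\bar c$.
\end{defi}

More precisely, one forms the tensor product of graded rings on each \'etale open and sheafifies its homogeneous elements. Every lifting $F$ of $F_{0}$ induces $F^{*}:\cB\to\cA$, with $F^{*}e_{c}=e_{F^{*}c}$ and $F^{*}u_{\bar c}=u_{\bar c}$.

\begin{pro}\label{free}
The fibers of $\cB$ are finitely presented $\cO_{Y}$-modules, and the fiber of degree $0$ is $\cO_{Y}$. For a toric frame, $F^{*}$ makes $\cA$ a free $\cB$-module with basis $\theta^{j}=\prod_{i}e_{a_{i}}^{j_{i}}$.
\end{pro}
\begin{proof}
We claim that $F^{*}$ maps $\cB_{\bar w}$ isomorphically onto $\cO_{X}^{-w}e_{w}$ for all $w\in P^{gp}$. By (\ref{grading}) this proves the proposition.

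We check the claim on the stalk at a geometric point $x$. Inverting an element of $P$ amounts to inverting its $q$-th multiple, which lies in $P'$. So we may assume that $\oM_{X,x}=P/P^{*}$, and then $\oM_{Y,x}=P'/P'^{*}$. Put $\Sigma=P\cap(-w+P'^{gp})$. The map
\[
\Sigma/P'^{*}\longrightarrow\oM_{X,x}\cap(-\bar w+\oM^{gp}_{Y,x})
\]
is bijective, because $P$ is the inverse image of $\oM_{X,x}$ in $P^{gp}$ and $P^{*}\cap P'^{gp}=P'^{*}$. Hence $\cB_{\bar w,x}$ is the $\cO_{Y,x}$-module with generators $[c]=e_{w+c}\otimes u_{\bar c}$ for $c\in\Sigma$ and relations $[c+c']=\alpha(c')[c]$ for $c'\in P'$. That is, it is $\cO_{Y,x}\otimes_{\Z[P']}\Z[\Sigma]$. Finally, $F^{*}[c]=\alpha(c)e_{w}$.
\end{proof}

\begin{rem}
For $m=0$ and flat $X$, the image of $F^{*}$ is the algebra $\cB_{F}$ of \cite{F3}, where $\cA$ is shown to be locally free over it. For gluing it is essential that $\cB$ does not depend on $F$.
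\end{rem}

\section{Differential operators with divided curvature}
In this section we define $\tD$ and $\tH$ as the convolution algebras of two groupoids.

\subsection{The groupoids $Q$ and $R$}
Let $(Z,\ell)$ be either $(X,q)$ or $(Y,1)$. Let $\cP$ be the structure sheaf of the log formal neighborhood of the diagonal of $Z/S$ \cite[5.8]{K}, let $I$ be its ideal, and let $s,t$ be the two projections. We regard $\cP$ as an $\cO_{Z}$-algebra through $s^{*}$. For $c\in\cM_{Z}^{gp}$, define $\mu(c)=1+\eta(c)\in1+I$ by $t^{*}c=\mu(c)s^{*}c$. Given coordinates $c_{i}$, we write $\mu_{i}=\mu(c_{i})$ and $\eta_{i}=\eta(c_{i})$, so that $\cP=\cO_{Z}[[\eta_{1},\dots,\eta_{r}]]$.

\begin{defi}
Let $\cP_{\ell}$ be the commutative $\cP$-algebra generated by symbols $y(\xi)$, $\xi\in I$, subject to
\begin{equation}\label{relations}
\begin{gathered}
p\,y(\xi)=\xi^{\ell},\qquad y(f\xi)=f^{\ell}y(\xi)\quad(f\in\cP),\\
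y(\xi+\xi')=y(\xi)+y(\xi')+\sum_{0<i<\ell}\frac1p\binom{\ell}{i}\xi^{i}\xi'^{\,\ell-i}.
\end{gathered}
\end{equation}
We write $\cQ$ for this algebra when $(Z,\ell)=(X,q)$, and $\cR$ when $(Z,\ell)=(Y,1)$.
\end{defi}

We put $z(c)=y(\eta(c))+\sum_{0<i<\ell}\frac1p\binom{\ell}{i}\eta(c)^{i}$ and $z_{i}=z(c_{i})$. Thus $\mu(c)^{\ell}=1+pz(c)$.

\begin{pro}\label{groupoid}
{\rm(1)} For any coordinates, $\cP_{\ell}=\cO_{Z}[\mu_{i},z_{i}]/(\mu_{i}^{\ell}-1-pz_{i})$. In particular $\cQ$ has the basis $\mu^{j}z^{k}$, $\cR$ has the basis $z^{k}$, and $I\cP_{\ell}$ is nilpotent.

{\rm(2)} There is a unique groupoid structure on $\Spec\cP_{\ell}$, with source $s$ and target $t$, whose comultiplication $\delta:\cP_{\ell}\to\cP_{\ell}\otimes_{t^{*},\cO_{Z},s^{*}}\cP_{\ell}$ satisfies, for all $c\in\cM_{Z}^{gp}$,
\begin{equation}\label{delta}
\delta\mu(c)=\mu(c)\otimes\mu(c),\qquad\delta z(c)=z(c)\otimes1+\mu(c)^{\ell}\otimes z(c).
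\end{equation}
\end{pro}
\begin{proof}
(1) The right side equals $C=\cO_{Z}[\eta_{i},y_{i}]/(\eta_{i}^{\ell}-py_{i})$. The $\eta_{i}$ are nilpotent in $C$, so $C$ is a $\cP$-algebra, and $y_{i}\mapsto y(\eta_{i})$ maps it onto $\cP_{\ell}$. To invert this map we need an operation $y:I\to C$ that satisfies (\ref{relations}) and sends $\eta_{i}$ to $y_{i}$.

Replace $\cO_{Z}$ for a moment by a polynomial ring over $\Z$. Then $C$ has no $p$-torsion. For a polynomial $\xi=\sum_{k\neq0}f_{k}\eta^{k}$ we have $\xi^{\ell}\equiv\sum f_{k}^{\ell}\eta^{\ell k}\equiv0$ modulo $pC$. Taking the $f_{k}$ to be indeterminates, we obtain a universal formula for $\xi^{\ell}/p$. It satisfies (\ref{relations}) over any coefficient ring. Over $\cO_{Z}$ it depends only on $\xi$ modulo a fixed power of $(\eta_{1},\dots,\eta_{r})$, by (\ref{relations}). So it extends to power series.

(2) Give $\Spec\cP_{\ell}$ the log structure induced by $s$. By (1), a $T$-valued point is a triple $(f,\mu,z)$ with $f:T\to Z$ and $\mu_{i}^{\ell}=1+pz_{i}$. By $(*)$, its target is the unique morphism that is congruent to $f$ modulo a nilpotent ideal and sends $c_{i}$ to $\mu_{i}f^{*}c_{i}$. Hence the commutative group law
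\[
(\mu,z)(\mu',z')=(\mu\mu',z+z'+pzz')
\]
defines a groupoid, and (\ref{delta}) holds for the coordinates. For arbitrary $c$, the first identity holds because $\mu(c)$ is the ratio of the values of $c$ at the target and at the source. Its $\ell$-th power gives the second identity multiplied by $p$. Applying this to a flat model, we obtain the second identity itself. So the structure does not depend on the coordinates.
\end{proof}

We denote the two groupoids by $Q$ and $R$. By (1), their formation commutes with strict base change on $S$.

\subsection{The indexed algebras $\tD$ and $\tH$}
There are homomorphisms of indexed algebras $\tau:\cA\to\cA\otimes_{\cO_{X}}\cQ$ and $\tau:\cB\to\cB\otimes_{\cO_{Y}}\cR$, given by
\[
\tau(f)=1\otimes t^{*}f\quad(f\in\cO),\qquad\tau(e_{c})=e_{c}\otimes\mu(c),\qquad\tau(u_{\bar c})=u_{\bar c}\otimes1.
\]
By (\ref{delta}) they satisfy the cocycle condition $(\tau\otimes1)\tau=(1\otimes\delta)\tau$. We write $\delta f=\sum f'\otimes f''$.

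\begin{defi}
Let $\tD$ and $\tH$ be the $\cI$-indexed algebras with fibers
\[
\tD_{i}=\sHom_{\cO_{X}}(\cQ,\cA_{i}),\qquad\tH_{i}=\sHom_{\cO_{Y}}(\cR,\cB_{i})
\]
and product
\begin{equation}\label{product}
(DD')(f)=\sum D\bigl(f'\,\tau(D'(f''))\bigr).
\end{equation}
Here $D$ is extended linearly to $\cA\otimes\cQ$, respectively $\cB\otimes\cR$. The fibers of degree $0$ are denoted by $\cD^{\gamma}$ and $\cH$.
\end{defi}

The product is associative by the coassociativity of $\delta$ and the cocycle condition. Evaluation along the unit section gives the unit element, and also inclusions $\cA\subset\tD$ and $\cB\subset\tH$. For $\beta\in\cB$ and $H\in\tH$ we have $(\beta H)(f)=\beta H(f)$ and $(H\beta)(f)=H(f\tau(\beta))$. On a small affine open, a section of $\tH_{i}$ is an arbitrary family $(H(z^{k}))_{k}$ of sections of $\cB_{i}$, and similarly for $\tD$. By Proposition \ref{free} it follows that $\tH=\cB\otimes_{\cO_{Y}}\cH$. It also follows that both constructions commute with reduction modulo $p$.

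Let $\xi^{[k]}\in\cH$ be the functionals dual to the $z^{k}$, and put $\xi_{i}=\xi^{[\varepsilon_{i}]}$. By (\ref{product}) they commute with each other, and
\[
\xi_{i}f-f\xi_{i}=p\,\partial_{i}(f),\qquad
k!\,\xi^{[k]}=\prod_{i}\xi_{i}(\xi_{i}-p)\cdots(\xi_{i}-(k_{i}-1)p),
\]
where $f\in\cO_{Y}$ and the $\partial_{i}$ are dual to the $d\log b_{i}$. So an $\cH$-module carries an integrable $p$-connection together with divided powers of it. On the side of $X$ we have the following.

\begin{pro}\label{level}
There is a canonical homomorphism of indexed algebras $\tDm\to\tD$. It is dual to the maps $\cQ\to\cP^{l}_{X/S,(m)}$, $y(\xi)\mapsto(p-1)!\,\xi^{\{q\}}$, where $\cP^{l}_{X/S,(m)}$ is the sheaf of log principal parts of level $m$ and order $l$.
\end{pro}
\begin{proof}
We have $p!\,\xi^{\{q\}}=\xi^{q}$. The other two relations (\ref{relations}) follow from the formulas for $(f\xi)^{\{q\}}$ and $(\xi+\xi')^{\{q\}}$ (\cite{B}, \cite[Proposition 3.2]{O}). The resulting maps respect the comultiplications on the image of $\cP$, and hence on $pz_{i}$. By means of a flat model, they respect them on $z_{i}$. The product of $\tDm=\bigcup_{l}\sHom(\cP^{l}_{X/S,(m)},\cA)$ is also given by (\ref{product}), which proves the assertion.
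\end{proof}

\section{The local Morita property}
The aim of this section is to attach a Morita equivalence to every frame and to compare the equivalences attached to different frames.

\subsection{The bimodule of a frame}
Let $\Phi=(a,b)$ be a frame. We use the coordinates $a$ for $Q$ and $b$ for $R$. The rule $(f,\mu,z)\mapsto(Ff,\mu^{q},z)$ defines a morphism of groupoids $\phi:Q\to R$ over $F$. It respects targets by $(*)$. We have $\phi^{*}z_{i}=z_{i}$. Checking on the generators of $\cB$, we also get $\tau F^{*}=(F^{*}\otimes\phi^{*})\tau$.

\begin{defi}
Regard $\cA$ as a $\cB$-algebra through $F^{*}$. Let $\K_{\Phi}$ be the $\cI$-indexed $(\tD,\tH)$-bimodule with fibers $\sHom_{\cO_{Y}}(\cR,\cA_{i})$ and actions
\[
(D\kappa)(f)=\sum D\bigl(\phi^{*}(f')\,\tau(\kappa(f''))\bigr),\qquad
(\kappa H)(f)=\sum\kappa\bigl(f'\,\tau(H(f''))\bigr).
\]
\end{defi}

Since $\phi^{*}$ respects $\delta$ and $\tau$, the bimodule axioms hold for the same reason as the associativity of (\ref{product}).

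\begin{theo}\label{local}
For every frame $\Phi$, the right $\tH$-module $\K_{\Phi}$ is locally free of rank $q^{r}$, and $\tD\to\sEnd_{\tH}(\K_{\Phi})$ is an isomorphism.
\end{theo}
\begin{proof}
We treat a toric frame. The general case then follows from Propositions \ref{homotopy} and \ref{sharp} below, whose proofs do not use it.

Let $\kappa_{j}\in\K_{\Phi}$ be $\theta^{j}$ times the evaluation along the unit section. Then $(\kappa_{j}H)(f)=\theta^{j}F^{*}H(f)$. By Proposition \ref{free}, the $\kappa_{j}$ form a basis of $\K_{\Phi}$ over $\tH$. Since $\tau(\theta^{j})=\theta^{j}\otimes\mu^{j}$, we have
\begin{equation}\label{action}
(D\kappa_{j})(z^{k})=\theta^{j}D(\mu^{j}z^{k}).
\end{equation}
The $\theta^{j}$ are units and the $\mu^{j}z^{k}$ form a basis of $\cQ$. Hence $D\mapsto(D\kappa_{j})_{j}$ is bijective in each degree.
\end{proof}

\subsection{Change of frame}
\begin{defi}
Let $\Phi,\Phi'$ be frames, with morphisms $(F,\phi)$ and $(F',\phi')$. A homotopy $\Phi\to\Phi'$ is a morphism $h:X\to R$ with $sh=F$ and $th=F'$ such that $h(tg)\circ\phi(g)=\phi'(g)\circ h(sg)$ for all points $g$ of $Q$.
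\end{defi}

Homotopies are composed and inverted in $R$. For $v\in\cT_{Y/S}[p]$, let $\exp(v):\cR\to\cO_{Y}$ be the ring homomorphism that extends the augmentation of $\cP$ and sends $y(\xi)$ to $\langle v,\xi\bmod I^{2}\rangle$. It is an element of $\cH$, and it is also a section $Y\to R$ of both $s$ and $t$.

This section commutes with all arrows of $R$. Indeed, let $v_{i}$ be the components of $v$. In $\cP$ we have $t^{*}v_{i}-s^{*}v_{i}=\sum_{k\neq0}f_{k}\eta^{k}$ with $pf_{k}=0$. This sum vanishes in $\cR$, because $\eta_{i}=pz_{i}$. Composing the section with $F$, we obtain a homomorphism
\begin{equation}\label{band}
\cT_{Y/S}[p]\longrightarrow\mathcal Aut(\Phi),
\end{equation}
which is compatible with conjugation by homotopies.

\begin{pro}\label{homotopy}
Any two frames are locally homotopic, and {\rm(\ref{band})} is an isomorphism.
\end{pro}
\begin{proof}
Extend the two frames to a flat model. There $F\equiv F'$ modulo $p$, so locally $F'^{*}b_{i}=(1+ph_{i})F^{*}b_{i}$ for some functions $h_{i}$. These define $h$ with $sh=F$ and $th=F'$. The arrows $h(tg)\circ\phi(g)$ and $\phi'(g)\circ h(sg)$ have the same source and the same target. So their coordinates $\mu_{i}=1+pz_{i}$ agree. Therefore their coordinates $z_{i}$ agree after base change to $S$, and $h$ gives a homotopy.

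For the second assertion we may now assume that $\Phi$ is toric. An automorphism of $\Phi$ is a family of sections $h_{i}\in\cO_{X}[p]$ with $t^{*}h_{i}=s^{*}h_{i}$ in $\cQ$. The closed subscheme $z=0$ of $Q$ is the product of $X$ with the diagonalizable group dual to $P^{gp}/P'^{gp}$. By $(*)$, the restriction of $t$ to it is the action defined by the grading (\ref{grading}). Hence $h_{i}\in\cO_{X}^{0}[p]=\cO_{Y}[p]$. This gives surjectivity, and injectivity also follows from (\ref{grading}).
\end{proof}

\begin{pro}\label{sharp}
A homotopy $h:\Phi\to\Phi'$ induces an isomorphism of bimodules
\[
h^{\sharp}:\K_{\Phi'}\to\K_{\Phi},\qquad(h^{\sharp}\kappa)(f)=\sum h^{*}(f')\kappa(f''),
\]
compatibly with composition. For $v\in\cT_{Y/S}[p]$, the map $v^{\sharp}$ is right multiplication by $\exp(v)$.
\end{pro}
\begin{proof}
The formula is well defined because $sh=F$ and $th=F'$. Compatibility with composition follows from coassociativity, and it implies bijectivity. Writing $\sum f'\otimes f''\otimes f'''$ for the iterated coproduct of $f$, we have
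\begin{align*}
(D\,h^{\sharp}\kappa)(f)&=\sum D\bigl(\phi^{*}(f')\,t^{*}h^{*}(f'')\,\tau(\kappa(f'''))\bigr),\\
(h^{\sharp}(D\kappa))(f)&=\sum D\bigl(s^{*}h^{*}(f')\,\phi'^{*}(f'')\,\tau(\kappa(f'''))\bigr).
\end{align*}
These are equal by the definition of a homotopy. Right linearity follows from the cocycle condition and the identity $(F^{*}\otimes h^{*})\tau=F'^{*}$ on $\cB$, which is clear on functions, on the $e_{c}$ and on the $u_{\bar c}$. The last assertion holds because the section defined by $v$ commutes with all arrows of $R$.
\end{proof}

In particular $\exp(v)$ is a central unit of $\tH$.

\subsection{The case $n=1$}
Let $n=1$, so that $Y=X'$. Then $I\cR=0$, the groupoid $R$ is the log tangent bundle of $X'$, and $\tau(\beta)=\beta\otimes1$ on $\cB$. Hence $\tH=\cB\otimes\hat\Gamma\cT_{X'/S}$ is commutative. By Theorem \ref{local} and Proposition \ref{sharp}, there is a unique isomorphism $\psi$ from $\tH$ onto the center of $\tD$ such that $\psi(H)\kappa=\kappa H$ in every $\K_{\Phi}$. Let $\iota$ be the involution of $\tH$ induced by $-1$ on $\cT_{X'/S}$.

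\begin{pro}\label{comparison}
Let $n=1$. Then $\cB=\cB^{(m+1)}_{X/S}$. The homomorphism of Proposition \ref{level} and the map $\psi\iota$ induce an isomorphism $\tDm\otimes_{S^{\cdot}\cT_{X'/S}}\hat\Gamma\cT_{X'/S}\cong\tD$.
\end{pro}
\begin{proof}
Use a toric frame. The sections of $\cB\subset\cA$ are fixed by $\tau$, so they are killed by the operators $\partial_{\langle k\rangle}$ with $k\neq0$. Hence they lie in $\cB^{(m+1)}_{X/S}$ \cite[Remark 4.12]{O}. The $\theta^{j}$ form a basis of $\cA$ over both algebras \cite[Proposition 4.13]{O}, so the two algebras are equal.

By (\ref{action}), $\psi(H)(\mu^{j}z^{k})=H(z^{k})$. Put $y_{i}=y(\eta_{i})$. Then $\psi(\xi_{i})$ sends $y_{i}$ to $1$ and kills the other members of the basis $\eta^{j}y^{k}$ of $\cQ$. The $p^{m+1}$-curvature of $\xi_{i}$ is $\partial_{\langle q\varepsilon_{i}\rangle}$ \cite[Proposition 3.11]{O}. Since $(p-1)!=-1$, its image in $\tD$ is $-\psi(\xi_{i})$. So the homomorphism in the statement is well defined.

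Its source is an Azumaya algebra of rank $q^{2r}$ over $\tH$ \cite[Corollary 4.20]{O}; this does not require integrality. It acts on the free module $\K_{\Phi}$ of rank $q^{r}$. Therefore it is the full endomorphism algebra of this module \cite[Corollary 2.5]{S}, which is $\tD$.
\end{proof}

\section{The global Cartier transform}
In this section we glue the bimodules $\K_{\Phi}$. We first identify the obstruction to doing so.

\subsection{The gerbe of frames}
\begin{defi}
Let $\fC$ be the stack associated to the prestack of frames and homotopies. By Proposition \ref{homotopy} it is a gerbe banded by $\cT_{Y/S}[p]$. We denote its class by $o(X,Y)\in H^{2}(Y,\cT_{Y/S}[p])$.
\end{defi}

Consider the following situation.
\begin{enumerate}
\item[(L)] $S$ is the reduction modulo $p^{n}$ of a log scheme $\tilde S$ killed by $p^{n+1}$, and the local log smooth liftings of $Y$ to $\tilde S$ are flat over $\Z/p^{n+1}$.
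\end{enumerate}
The flatness holds if $Y$ has one global log smooth lifting that is flat over $\Z/p^{n+1}$. It also holds if $\tilde S$ is flat over $\Z/p^{n+1}$ and $X\to S$ is integral. Indeed, a local lifting $\tilde X$ is then flat over $\tilde S$ \cite[4.5]{K}, and $\cO_{\tilde Y}$ is locally a direct summand of $\cO_{\tilde X}$ by (\ref{grading}).

\begin{theo}\label{lifting}
In situation {\rm(L)}, the gerbe of log smooth liftings of $Y$ to $\tilde S$ is equivalent to $\fC$. In particular $o(X,Y)=0$ if and only if $Y$ lifts to $\tilde S$.
\end{theo}
\begin{proof}
Let $\tilde Y$ be a lifting of an \'etale open of $Y$. A \emph{marked frame} $(a,\tilde b)$ is a frame $(a,b)$ together with liftings $\tilde b_{i}$ of the $b_{i}$ to $\tilde Y$. Given two marked frames $(a,\tilde b)$ and $(a',\tilde b')$, make the following local choices: a lifting $\tilde X$ of $X$, liftings $\tilde a,\tilde a'$ of $a,a'$, and a homotopy $\tilde h:(\tilde a,\tilde b)\to(\tilde a',\tilde b')$ for the Frobenius pair $(\tilde X,\tilde Y)$. Let $h:(a,b)\to(a',b')$ be the reduction of $\tilde h$. We claim that
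\begin{equation}\label{claim}
\text{if $a'=a$ and $\tilde b'_{i}=(1+p^{n}v_{i})\tilde b_{i}$, then $h$ is the automorphism $-p^{n-1}v$.}
\end{equation}

In this case $h$ is an automorphism, so it is given by some $w\in\cT_{Y/S}[p]$. Lift the components of $w$ to $\tilde w_{i}\in\cO_{\tilde Y}$. Then $\tilde h^{*}z_{i}\equiv\tilde F^{*}\tilde w_{i}$ modulo $p^{n}$. Since $\tilde a'_{i}/\tilde a_{i}\in1+p^{n}\cO_{\tilde X}$, we have $\tilde a_{i}'^{\,q}=\tilde a_{i}^{q}$. Hence $\tilde F'^{*}\tilde b_{i}=(1-p^{n}\tilde F^{*}v_{i})\tilde F^{*}\tilde b_{i}$, that is, $p\,\tilde h^{*}z_{i}=-p^{n}\tilde F^{*}v_{i}$. So $\tilde F^{*}$ kills the section $p\tilde w_{i}+p^{n}v_{i}$ of $p^{n}\cO_{\tilde Y}$. On this ideal all liftings of $F_{0}$ induce the same map, and that map is injective by (\ref{grading}). Thus $p(\tilde w_{i}+p^{n-1}v_{i})=0$, and the flatness of $\tilde Y$ gives (\ref{claim}).

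Now let the two marked frames be arbitrary. By (\ref{claim}) with $v=0$, every homotopy upstairs between two liftings of the same marked frame reduces to the identity. So $h$ does not depend on $\tilde a$, $\tilde a'$ or $\tilde h$. It does not depend on $\tilde X$ either, since any two choices are locally isomorphic. Hence the homotopies $h$ glue and satisfy the cocycle condition. They define an object of $\fC$, functorially in $\tilde Y$.

We have obtained a morphism of gerbes. The automorphisms of $\tilde Y$ form the sheaf $\cT_{Y_{0}/S_{0}}$, with $v$ acting by $\tilde b_{i}\mapsto(1+p^{n}v_{i})\tilde b_{i}$. By (\ref{claim}), the induced map of bands is, up to sign, $p^{n-1}:\cT_{Y_{0}/S_{0}}\to\cT_{Y/S}[p]$. This is bijective because $Y$ is flat over $\Z/p^{n}$. So the morphism is an equivalence.
\end{proof}

\begin{rem}
For $n=1$ and $m=0$, comparisons between gerbes of splittings and gerbes of liftings are found in \cite{OV} and \cite[Theorem 1.3]{T}.
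\end{rem}

\subsection{The global Cartier transform}
We say what we mean by a Cartier transform without referring to frames. The \emph{constants} are the images of the sections of $\cO_{S}$, the $e_{c}$ with $c\in\cM_{S}^{gp}$, and the $u_{\bar c}$ with $\bar c\in\oM_{X}$. They make sense in both $\cA$ and $\cB$. They are fixed by $\tau$, so they are central in $\tD$ and in $\tH$.

\begin{defi}\label{cartierbimodule}
A Cartier bimodule is an $\cI$-indexed $(\tD,\tH)$-bimodule $M$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $M$ is locally free of finite rank over $\tH$, and $\tD\to\sEnd_{\tH}(M)$ is an isomorphism.
\item[\rm(b)] The left and right actions of each constant agree.
\item[\rm(c)] On $M/pM$ we have $\psi(H)\kappa=\kappa H$ for all $H\in\tH/p\tH$.
\end{enumerate}
\end{defi}

For trivial log structures, (b) is $\cO_{S}$-linearity. Condition (c) says that modulo $p$ the $p^{m+1}$-curvature corresponds to the Higgs field, up to the sign $\iota$ and compatibly with divided powers. For $n=1$, Proposition \ref{comparison} shows that a Cartier bimodule is the same as a splitting module of $\tDm$ over $\cB^{(m+1)}_{X/S}\otimes\hat\Gamma\cT_{X'/S}$. Each $\K_{\Phi}$ is a Cartier bimodule on the open where $\Phi$ is defined.

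Fix a sheaf of $\cI$-sets $\cJ$. Let ${\rm MIC}^{\cJ}(X/S)$ and ${\rm HIG}^{\cJ}(Y/S)$ be the categories of $\cJ$-indexed left modules over $\tD$ and over $\tH$. A \emph{$\fC$-twisted $\tH$-module} assigns to each frame $\Phi$ on an \'etale open $U$ a $\cJ$-indexed $\tH|_{U}$-module $E'_{\Phi}$, and to each homotopy $\Phi\to\Phi'$ an isomorphism $E'_{\Phi}\to E'_{\Phi'}$. These data must be compatible with restriction and composition, and $v\in\cT_{Y/S}[p]$ must act by $\exp(v)$. We can now prove the main result.

\begin{theo}\label{main}
Let $(X,Y)$ be a Frobenius pair over a fine log scheme $S$ killed by $p^{n}$.

{\rm(1)} The functor $E\mapsto(\sHom_{\tD}(\K_{\Phi},E))_{\Phi}$ is an equivalence from ${\rm MIC}^{\cJ}(X/S)$ to the category of $\fC$-twisted $\tH$-modules.

{\rm(2)} A global object of $\fC$ determines a Cartier bimodule $\K$, locally isomorphic to the $\K_{\Phi}$, and an equivalence
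\[
C:{\rm MIC}^{\cJ}(X/S)\longrightarrow{\rm HIG}^{\cJ}(Y/S),\qquad E\longmapsto\sHom_{\tD}(\K,E),
\]
with quasi-inverse $E'\mapsto\K\otimes_{\tH}E'$.

{\rm(3)} Such an object is determined by any log smooth lifting $\tilde Y\to\tilde S$ of $Y\to S$ modulo $p^{n+1}$ with $\tilde Y$ flat over $\Z/p^{n+1}$.
\end{theo}
\begin{proof}
(1) By Proposition \ref{sharp}, the family in the statement is a twisted module. Conversely, let $(E'_{\Phi})$ be a twisted module. A homotopy $h:\Phi\to\Phi'$ gives an isomorphism
\[
(h^{\sharp})^{-1}\otimes h:\K_{\Phi}\otimes_{\tH}E'_{\Phi}\longrightarrow\K_{\Phi'}\otimes_{\tH}E'_{\Phi'}.
\]
It is the identity when $h$ is an automorphism, so it does not depend on $h$. By Proposition \ref{homotopy}, these modules glue to a $\tD$-module. The two constructions are quasi-inverse by Theorem \ref{local} and Proposition \ref{morita}.

(2) A global object is given by frames on an \'etale covering and homotopies on the overlaps that satisfy the cocycle condition. Glue the $\K_{\Phi}$ by the maps $h^{\sharp}$. The conditions of Definition \ref{cartierbimodule} are local, and Proposition \ref{morita} gives the equivalence.

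(3) This follows from Theorem \ref{lifting}.
\end{proof}

We record three special cases. The first follows from Proposition \ref{comparison}.

\begin{cor}
Let $X\to S$ be a log smooth morphism of fine log schemes of characteristic $p$, not necessarily integral. A flat log smooth lifting of $X'\to S$ modulo $p^{2}$ gives an equivalence between the categories of $\cJ$-indexed modules over the two algebras {\rm(\ref{modp})}.
\end{cor}

Every fiber of $\cA$ locally contains a unit. So $E\mapsto\cA\otimes_{\cO_{X}}E$ is an equivalence from $\cD^{\gamma}$-modules to ${\rm MIC}^{\cI}(X/S)$. This gives the other two cases.

\begin{cor}
If $o(X,Y)=0$, the category of $\cD^{\gamma}$-modules is equivalent to ${\rm HIG}^{\cI}(Y/S)$. If moreover the log structures are trivial, it is equivalent to the category of $\cH$-modules.
\end{cor}

\begin{rem}
Call a module quasi-nilpotent if each of its sections is locally killed by all the functionals that vanish on some finitely generated submodule of $\cQ$, respectively $\cR$. By (\ref{action}), $C$ and its quasi-inverse preserve this property. Such modules amount to modules with a stratification relative to $Q$ or $R$. For these modules the equivalence is due to Xu \cite{X} when $m=0$, the log structures are trivial, and the pair comes from a smooth formal scheme over the Witt vectors of a perfect field.
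\end{rem}

\section{Necessity of the lifting}
In this section we ask whether a Cartier bimodule can exist when $o(X,Y)\neq0$. For $n>1$ such a bimodule need not be locally isomorphic to the $\K_{\Phi}$, so this is more than a question about gluing.

\subsection{Main theorem}
\begin{theo}\label{necessity}
Suppose that $(X,Y)$ has a Cartier bimodule $M$. Then $o(X,Y)=0$ in each of the following cases: {\rm(i)} $p$ is odd; {\rm(ii)} $n=1$; {\rm(iii)} $M$ is locally isomorphic to the $\K_{\Phi}$.
\end{theo}

Together with Theorems \ref{lifting} and \ref{main}, this gives the following criterion.

\begin{cor}
In situation {\rm(L)}, suppose that $p$ is odd or that $n=1$. Then a Cartier bimodule exists if and only if $Y$ lifts to $\tilde S$.
\end{cor}

By \cite{V}, for every $n$ there are smooth projective varieties over $\overline{\mathbb F}_{p}$ that lift to $W_{n}(\overline{\mathbb F}_{p})$ but not to $W_{n+1}(\overline{\mathbb F}_{p})$. So for odd $p$ the exponent $n+1$ in Theorem \ref{main} cannot be lowered.

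\subsection{Proof}
Our plan is to construct from $M$ a morphism from $\fC$ to the trivial gerbe. For a frame $\Phi$, consider the $\tH$-bimodule $N_{\Phi}=\sHom_{\tD}(\K_{\Phi},M)$. By a \emph{generator} we mean a local section of $N_{\Phi}$, of any degree, that is a basis for both module structures.

\begin{lemm}\label{generator}
Generators exist locally. For a generator $\nu$, the automorphism $\sigma$ of $\tH$ defined by $\nu H=\sigma(H)\nu$ fixes the constants and is the identity modulo $p$. Replacing $\nu$ by $g\nu$, with $g$ a unit of $\tH$, replaces $\sigma$ by $g\sigma(\cdot)g^{-1}$.
\end{lemm}
\begin{proof}
A section $H$ of $\cH$ is a unit if and only if $H(1)$ is a unit, since this is true modulo $p$. So the stalks of $\cH$ are local rings. We have $M=\K_{\Phi}\otimes N_{\Phi}$, which is locally a finite sum of shifts of $N_{\Phi}$. By (a) and Theorem \ref{local}, the right module $N_{\Phi}$ is locally a direct summand of a free module of finite rank, and the left action identifies $\tH$ with its endomorphism algebra.

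The identity of $N_{\Phi}$ is thus locally a finite sum of endomorphisms of degree $0$, each of which factors through a shift of $\tH$. Near a given point one of them is invertible. So $N_{\Phi}$ is a nonzero direct summand of a shift of $\tH$. As a local ring has no nontrivial idempotents, $N_{\Phi}$ is free of rank one on the right. Since $\tH\to\sEnd(N_{\Phi})$ is bijective, a right basis is also a left basis. The properties of $\sigma$ follow from (b) and (c), and the last assertion is immediate.
\end{proof}

In the rest of the proof, $\cP$ and $I$ refer to $Y$, and $b,c$ denote arbitrary sections of $\cM_{Y}^{gp}$. Recall that $y:I\to\cR$ is $\cP$-linear, that $py(\xi)=\xi$, and that $z(c)=y(\eta(c))$. All the linear maps below vanish on a power of $I$. Modulo such a power, the $\mu(c)$ span $\cP$ and the $\eta(c)$ span $I$ over $\cO_{Y}$. For $g\in\tH$ we put $g^{b}=e_{b}^{-1}ge_{b}$, so that $g^{b}(f)=g(\mu(b)f)$.

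For $\beta\in\cB$, the section $\tau(\beta)-\beta\otimes1$ lies in the image of $\cB\otimes I$. Also $z(c)I\subset y(I^{2})$. So (\ref{delta}) and (\ref{product}) give the following rule. If $g(I)=0$, then $(gg')(1)=g(1)g'(1)$. If in addition $g'(1)=1$ or $g(y(I^{2}))=0$, then
\begin{equation}\label{leibniz}
(gg')(z(c))=g'(1)\,g(z(c))+g(1)\,g'(z(c)).
\end{equation}

We call a unit $g$ of $\tH$ \emph{small} if $g(I)=0$ and $g(y(I^{2}))=0$. Then $g(1)$ is a unit of $\cB$, and $\xi\mapsto g(1)^{-1}g(y(\xi))$ is a linear form on $I/I^{2}$ killed by $p$. We denote it by $\lin(g)\in\cT_{Y/S}[p]$. By (\ref{leibniz}),
\begin{equation}\label{additive}
\lin(gg')=\lin(g)+\lin(g')\qquad\text{whenever $g$, $g'$ and $gg'$ are small.}
\end{equation}
A central unit $g$ is small, because the equalities $g^{b}=g$ mean that $g(I\cR)=0$. Moreover $\lin(\exp(v))=v$.

The main step is the following normalization of generators.

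\begin{pro}\label{normal}
In each case of Theorem \ref{necessity}, there is a local condition on $\sigma$ with the following properties. Generators that satisfy it, which we call normalized, exist locally. If $\nu$ and $g\nu$ are both normalized, then $g$ is small.
\end{pro}
\begin{proof}
In cases (ii) and (iii) we take the condition $\sigma=\id$. Such generators exist locally, and two of them differ by a central unit. From now on let $p$ be odd.

\emph{Step 1: a $\cP$-module structure on $\cH$.} Fix a generator and put $d(b)=e_{b}^{-1}\sigma(e_{b})\in\cH$. On the sheaf $\cH$, consider the operators
\[
H\mapsto fH,\qquad H\mapsto H\sigma(f)\quad(f\in\cO_{Y}),\qquad T_{b}:H\mapsto e_{b}^{-1}H\sigma(e_{b}).
\]
Over an affine open with a chart they generate a commutative ring $C$. Let $J\subset C$ be the ideal of operators with image in $p\cH$, so that $J^{n}=0$. By Lemma \ref{generator}, the first two operators agree modulo $J$, and $T_{b}\in1+J$. Since $\sigma$ fixes the constants, the first two operators agree for $f\in\cO_{S}$, and $T_{b}=1$ for $b\in\cM_{S}$. For $b\in\cM_{Y}$ we have $\alpha(b)=u_{\bar b}e_{b}$, and therefore $H\sigma(\alpha(b))=\alpha(b)T_{b}(H)$.

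These data define two $S$-morphisms of log schemes $\Spec C\to Y$ that agree modulo $J$. The first is strict, and the second differs from it on the log structure by the factors $T_{b}$. By the universal property of log infinitesimal neighborhoods, $\cH$ becomes a $\cP$-module. We write the action as $f\star H$. It extends left multiplication by $\cO_{Y}$, and
\[
\mu(b)\star1=d(b),\qquad\eta^{k}\star1\in p^{|k|}\cH.
\]

\emph{Step 2: adapted generators.} The algebra $\tH$ acts on $\cB$ by $H\cdot\beta=H(\tau(\beta))$, and $H\cdot e_{c}=H(\mu(c))e_{c}$. Call $H\in\cH$ \emph{neutral} if it fixes every $e_{c}$. Equivalently, $H(1)=1$ and $H(I)=0$. Call $\nu$ \emph{adapted} if every $d(b)$ is neutral.

Adapted generators exist locally. Indeed, $\eta^{k}=p^{|k|}z^{k}$ in $\cR$. So by Step 1 we can choose $g\in\cH$ with $g(f)=(f\star1)(1)$ for all $f\in\cP$. Then $g(1)=1$, so $g$ is a unit, and $g\cdot e_{c}=\sigma(e_{c})\cdot1$. Hence
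\[
\sigma(e_{b})g\cdot e_{c}=\sigma(e_{bc})\cdot1=g\cdot e_{bc}.
\]
So $e_{b}^{-1}g^{-1}\sigma(e_{b})g$ fixes every $e_{c}$, which means that $g^{-1}\nu$ is adapted.

\emph{Step 3: a bilinear form.} For an adapted $\nu$, define an $\cO_{Y}$-bilinear form on $I$ by
\[
B(\xi,\xi')=(\xi\star1)(y(\xi')),\qquad\text{so that}\qquad B(\eta(b),\xi')=d(b)(y(\xi')).
\]
Since $d(b)$ is neutral, $pB=0$. Apply (\ref{leibniz}) to the identity $d(bb')=d(b)^{b'}d(b')$. We get
\[
B(\eta(bb'),\eta(c))=B(\eta(b),\mu(b')\eta(c))+B(\eta(b'),\eta(c)).
\]
As $\eta(bb')=\eta(b)+\eta(b')+\eta(b)\eta(b')$, this gives
\begin{equation}\label{balanced}
B(\xi\xi',\xi'')=B(\xi,\xi'\xi'')\qquad(\xi,\xi',\xi''\in I).
\end{equation}
We call $\nu$ \emph{normalized} if it is adapted and $B$ is skew-symmetric. In that case $B(I,I^{2})=0$. Indeed, (\ref{balanced}) gives $B(\xi,\xi'\xi'')=B(\xi',\xi\xi'')=B(\xi'\xi'',\xi)$, and $p$ is odd. So each $d(b)$ then kills $y(I^{2})$.

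\emph{Step 4: change of generator.} Let $\nu$ and $g\nu$ be adapted, with data $d,B$ and $d',B'$. Then $d'(b)g=g^{b}d(b)$. Evaluating at $1$ gives $g(1)=g(\mu(b))$, so $g(I)=0$. Suppose that $g(1)=1$ or that $g\nu$ is normalized. Then (\ref{leibniz}) applies to both products, and gives
\[
g(1)B'(\eta(b),\eta(c))+g(z(c))=g(\mu(b)z(c))+g(1)B(\eta(b),\eta(c)).
\]
Hence
\begin{equation}\label{change}
g(y(\xi\xi'))=g(1)\,(B'-B)(\xi,\xi').
\end{equation}
If both generators are normalized, the left side is symmetric and the right side is skew-symmetric. So both sides vanish, and $g$ is small.

\emph{Step 5: existence.} Let $\nu$ be adapted, and let $B^{+}$ be the symmetric part of $B$. It also satisfies (\ref{balanced}). Therefore, for $k',k''\neq0$, the value $B^{+}(\eta^{k'},\eta^{k''})$ depends only on $k=k'+k''$. Call it $\lambda_{k}$. We have $p\lambda_{k}=0$. By Step 1 and the equality $y(\eta^{k''})=p^{|k''|-1}z^{k''}$, we also have $\lambda_{k}\in p^{|k|-1}\cO_{Y}$. So we can choose locally $g\in\cH$ with
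\[
g(1)=1,\qquad g(z_{i})=0,\qquad p^{|k|-1}g(z^{k})=-\lambda_{k}\quad(|k|\geq2).
\]
Then $g(\eta^{k})=0$ for $k\neq0$. So $g$ is neutral, and $g\nu$ is adapted. By (\ref{change}), its form is $B-B^{+}$, which is skew-symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
For a frame $\Phi$, consider the pairs $(\nu,v)$ with $\nu$ a normalized generator of $N_{\Phi}$ and $v\in\cT_{Y/S}[p]$. Let $\mathcal L_{\Phi}$ be the sheaf of such pairs modulo the relation $(g\nu,v)\sim(\nu,v+\lin(g))$. By Proposition \ref{normal} and (\ref{additive}), $\mathcal L_{\Phi}$ is a torsor under $\cT_{Y/S}[p]$.

A homotopy $\Phi\to\Phi'$ induces an isomorphism of bimodules $N_{\Phi}\to N_{\Phi'}$. This preserves $\sigma$, so it induces an isomorphism $\mathcal L_{\Phi}\to\mathcal L_{\Phi'}$. The automorphism $v$ of $\Phi$ sends $\nu$ to $\exp(v)\nu$, so it acts on $\mathcal L_{\Phi}$ as translation by $v$. Thus we have a morphism from $\fC$ to the gerbe of $\cT_{Y/S}[p]$-torsors that is the identity on the band. It is an equivalence, and therefore $o(X,Y)=0$.
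\end{proof}

\subsection{The prime $2$}
For $p=2$ the form $B$ cannot be split into a symmetric and a skew-symmetric part. We finish by showing that the theorem itself fails in this case.

\begin{theo}\label{two}
Let $p=2$, $n\geq4$ and $m\geq0$. There are a smooth scheme $\tilde S$ over $\Z/2^{n+1}$ and a Frobenius pair $(X,Y)$ over its reduction $S$ modulo $2^{n}$, all with trivial log structures, such that $(X,Y)$ has a Cartier bimodule but $Y$ does not lift to $\tilde S$.
\end{theo}
\begin{proof}
\emph{A lattice.} Let $L$ be the lattice of Hurwitz quaternions. The group $G=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ acts on it by left multiplication. Let $\langle l,l'\rangle$ be the sum of the coefficients of $\mathbf i$ and $\mathbf j$ in $\bar l\,l'$. This is an integral, alternating, $G$-invariant form. Choose an integral bilinear form $\Theta$ with $\Theta(l,l')-\Theta(l',l)=\langle l,l'\rangle$, and put $\chi(l)=\Theta(l,l)\bmod2$. Then
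\begin{equation}\label{quadratic}
\chi(l+l')=\chi(l)+\chi(l')+\langle l,l'\rangle.
\end{equation}
No $G$-invariant function $L\to\Z/2$ satisfies (\ref{quadratic}). To see this, put $\omega=(1+\mathbf i+\mathbf j+\mathbf k)/2$, so that $1+\mathbf j=\omega-\mathbf i\omega$ and $\bar\omega\,\mathbf i\,\omega=\mathbf k$. At $1+\mathbf j$, such a function would take both the value $\langle1,\mathbf j\rangle=1$ and the value $\langle\omega,\mathbf i\omega\rangle=0$.

\emph{The pair.} Let $\tilde U$ be the complement of the fixed locus of $-1$ in the regular representation $\mathbb A^{8}$ of $G$ over $\Z/2^{n+1}$. This locus has codimension $4$, and $G$ acts freely on $\tilde U$. Put $\tilde S=\tilde U/G$, and let $U$ be the reduction of $\tilde U$ modulo $2^{n}$. Let $V$ be the torus over $U$ with characters $x^{l}$, $l\in L$. Put $\zeta=1+2^{n-1}$, so that $\zeta^{2}=1$. The action of $G$ on $U$ extends to $V$ in two ways:
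\[
\rho_{0}(g)x^{l}=x^{gl},\qquad\rho_{1}(g)x^{l}=\zeta^{\chi(gl)-\chi(l)}x^{gl}.
\]
Let $X$ and $Y$ be the quotients of $V$ by $\rho_{0}$ and $\rho_{1}$. The \'etale $G$-torsor $U_{0}\to S_{0}$ is isomorphic to its Frobenius pull-back, so $X_{0}'\cong X_{0}=Y_{0}$. Thus $(X,X)$ and $(X,Y)$ are Frobenius pairs.

\emph{The bimodule.} The scheme $X$ lifts to $\tilde S$, so $(X,X)$ has a Cartier bimodule. It therefore suffices to find an $\cO_{S}$-algebra isomorphism between the sheaves $\cH$ of $X$ and of $Y$ that is the identity modulo $2$. We construct it on $V$.

Take a basis $l_{1},\dots,l_{4}$ of $L$ and the coordinates $x_{a}=x^{l_{a}}$. For a linear form $\lambda$ on $L$, put $\xi_{\lambda}=\sum\lambda(l_{a})\xi_{a}$. Then $x^{-l}\xi_{\lambda}x^{l}=\xi_{\lambda}+2\lambda(l)$. The actions $\rho_{0}$ and $\rho_{1}$ differ by translations. So they agree on the commutative ring of series in the $\xi^{[k]}$ with coefficients in $\cO_{U}$, which they preserve, and $g\xi_{\lambda}=\xi_{\lambda\circ g^{-1}}$. Put
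\begin{gather*}
W=\sum_{a,b}\Theta(l_{a},l_{b})\xi_{a}\xi_{b},\qquad
\Delta=\sum_{a,b}\Theta(l_{a},l_{b})\,\xi_{a}\,x_{b}\frac{\partial}{\partial x_{b}},\\
\sigma=\id+2^{n-3}[W,\cdot\,]+2^{n-1}\Delta.
\end{gather*}
Here $\Delta$ is a derivation of the commutative ring $\cH/2\cH$, in which $\partial/\partial x_{b}$ acts on the coefficients of the $\xi^{[k]}$. The map $\sigma-\id$ is a derivation with values in $2^{n-2}\cH$. This ideal has square zero because $n\geq4$. So $\sigma$ is an $\cO_{U}$-algebra automorphism, equal to the identity modulo $2$. It fixes the series with coefficients in $\cO_{U}$. From
\[
[W,x^{l}]=x^{l}\bigl(2\xi_{\Theta(l,\cdot)+\Theta(\cdot,l)}+4\Theta(l,l)\bigr),\qquad\Delta x^{l}=x^{l}\xi_{\Theta(\cdot,l)},
\]
we obtain
\[
\sigma(x^{l})=\zeta^{\chi(l)}x^{l}\bigl(1+2^{n-2}\xi_{\langle l,\cdot\rangle}\bigr).
\]

Since $\langle\cdot,\cdot\rangle$ is invariant, $\rho_{1}(g)\sigma$ and $\sigma\rho_{0}(g)$ agree on the $x^{l}$. They also agree on $\cO_{U}$ and on the $\xi^{[k]}$. They then agree on $\cO_{V}$. Indeed, if they agree on it modulo $2^{e}$ with $1\leq e<n$, their difference divided by $2^{e}$ is, modulo $2$, a derivation that kills $\cO_{U}$ and the $x^{l}$, and so is zero. Finally, both maps are continuous for the product topology on the coefficients, so they are equal. Hence $\sigma$ descends to the required isomorphism.

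\emph{There is no lifting.} Suppose that $Y$ lifts to $\tilde S$. Pulling back to $\tilde U$, we get a lifting of $V$ with an action of $G$ that lifts $\rho_{1}$. Because the removed locus has codimension $4$, we have $H^{1}(V_{0},\cO)=0$. So this lifting is isomorphic to the torus over $\tilde U$, and its functions extend to the torus over $\mathbb A^{8}$. Write the action as
\[
x^{l}\longmapsto x^{gl}\bigl(1+2^{n-1}\gamma_{g}(l)\bigr),
\]
where $\gamma_{g}(l)$ is a function modulo $4$. Evaluate it at the unit of the torus over the origin of $\mathbb A^{8}$. This point is fixed by $G$ modulo $4$. We obtain homomorphisms $\gamma_{g}:L\to\Z/4$ with
\[
\gamma_{gg'}(l)=\gamma_{g}(g'l)+\gamma_{g'}(l),\qquad\gamma_{g}(l)\equiv\chi(gl)-\chi(l)\pmod2.
\]
In particular $\gamma_{-1}=2\lambda$ for some homomorphism $\lambda:L\to\Z/2$. Since $-1$ is central in $G$, the first relation gives $2\gamma_{g}(l)=2\lambda(l)-2\lambda(gl)$. Hence $\chi+\lambda$ is $G$-invariant. It also satisfies (\ref{quadratic}), which is a contradiction.
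\end{proof}

\begin{thebibliography}{GLQ}
\bibitem[B]{B} Pierre Berthelot, {\it $\mathcal D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. (4) 29 (1996), 185--272.
\bibitem[DI]{DI} Pierre Deligne and Luc Illusie, {\it Rel\`evements modulo $p^{2}$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.
\bibitem[F1]{F1} Sami Fersi, {\it A topos-theoretic approach to the logarithmic Cartier transform}, arXiv:2609.27549.
\bibitem[F2]{F2} Sami Fersi, {\it Indexed logarithmic Cartier transform}, arXiv:2610.07543.
\bibitem[F3]{F3} Sami Fersi, {\it Lifting the local logarithmic Cartier transform modulo $p^{n}$}, arXiv:2611.20395.
\bibitem[GLQ]{GLQ} Michel Gros, Bernard Le Stum and Adolfo Quir\'os, {\it A Simpson correspondence in positive characteristic}, Publ. Res. Inst. Math. Sci. 46 (2010), 1--35.
\bibitem[K]{K} Kazuya Kato, {\it Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press (1989), 191--224.
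\bibitem[LSZ]{LSZ} Guitang Lan, Mao Sheng and Kang Zuo, {\it Nonabelian Hodge theory in positive characteristic via exponential twisting}, arXiv:1312.0393.
\bibitem[L]{L} Pierre Lorenzon, {\it Indexed algebras associated to a log structure and a theorem of $p$-descent on log schemes}, Manuscripta Math. 101 (2000), 271--299.
\bibitem[M]{M} Claude Montagnon, {\it G\'en\'eralisation de la th\'eorie arithm\'etique des $\mathcal D$-modules \`a la g\'eom\'etrie logarithmique}, thesis, Universit\'e de Rennes I (2002).
\bibitem[OV]{OV} Arthur Ogus and Vadim Vologodsky, {\it Nonabelian Hodge theory in characteristic $p$}, Publ. Math. Inst. Hautes \'Etudes Sci. 106 (2007), 1--138.
\bibitem[O]{O} Sachio Ohkawa, {\it On logarithmic nonabelian Hodge theory of higher level in characteristic $p$}, Rend. Sem. Mat. Univ. Padova 134 (2015), 47--91; arXiv:1401.3574.
\bibitem[Oy]{Oy} Hidetoshi Oyama, {\it PD Higgs crystals and Higgs cohomology in characteristic $p$}, J. Algebraic Geom. 26 (2017), 735--802.
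\bibitem[S]{S} Daniel Schepler, {\it Logarithmic nonabelian Hodge theory in characteristic $p$}, thesis (2005); arXiv:0802.1977.
\bibitem[Sh]{Sh} Atsushi Shiho, {\it Notes on generalizations of local Ogus--Vologodsky correspondence}, J. Math. Sci. Univ. Tokyo 22 (2015), 793--875.
\bibitem[T]{T} Gleb Terentiuk, {\it Ogus--Vologodsky equivalence via stacks}, arXiv:2604.04317.
\bibitem[V]{V} Ravi Vakil, {\it Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.
\bibitem[X]{X} Daxin Xu, {\it Lifting the Cartier transform of Ogus--Vologodsky modulo $p^{n}$}, M\'em. Soc. Math. Fr. 163 (2019); arXiv:1705.06241.
\end{thebibliography}
\end{document}
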